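\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\red}{\rho_{\mathrm{red}}}
\newcommand{\blue}{\rho_{\mathrm{blue}}}

\title{The Erd\H{o}s--Gy\'arf\'as path cover problem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1995, Erd\H{o}s and Gy\'arf\'as asked how many monochromatic paths of the same colour are needed to cover the vertices of a $2$-edge-coloured complete graph. We solve this problem for tight paths in $k$-uniform hypergraphs, finding the exact answer for every $k$ and all sufficiently large $n$. It is $\sqrt n/(k-1)+O(1)$. When there are $r$ colours and the cover may use $s<r$ of them, we determine the order of magnitude for all $k$, $r$ and $s$, which extends a theorem of Eugster and Mousset from graphs to hypergraphs. For $s=r-1$ we also find the leading constant.
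\end{abstract}

\section{Introduction}

In \cite{EG}, Erd\H{o}s and Gy\'arf\'as showed that $2\sqrt n$ paths of a single colour suffice to cover the vertices of a $2$-edge-coloured $K_n$, and they conjectured the following sharp form of their result. It was proved for large $n$ by Pokrovskiy, Versteegen and Williams \cite{PVW}, and then for all $n$ by Chen and Chen (see \cite{LTY}).

\begin{theorem}\label{thm:graphs}
Every $2$-edge-coloured $K_n$ has a vertex cover by at most $\sqrt n$ monochromatic paths of the same colour.
\end{theorem}

Here, and throughout the paper, the paths in a cover may intersect. The problem for more colours was studied by Eugster and Mousset \cite{EM}, who found that its answer is governed by the chromatic number of a Kneser graph.

\begin{theorem}\label{thm:EM}
Let $r>s\geq1$ and $\chi=\max\{1,2s+2-r\}$. Every $r$-edge-coloured $K_n$ has a vertex cover by $O(n^{1/\chi})$ monochromatic paths that use at most $s$ colours in total, and this order of magnitude is best possible.
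\end{theorem}

We consider these questions for $k$-uniform hypergraphs, or \emph{$k$-graphs}. A \emph{tight path} is a sequence of distinct vertices in which any $k$ consecutive vertices form an edge. A sequence of at most $k-1$ vertices has no edges and counts as a tight path of every colour, just as a single vertex does in a graph. Let $f_{k,r,s}(n)$ be the least $t$ such that every $r$-edge-colouring of the complete $k$-graph $K_n^{(k)}$ admits a vertex cover by at most $t$ monochromatic tight paths that use at most $s$ colours in total. To our knowledge, for $k\geq3$ not even the order of magnitude of $f_{k,2,1}(n)$ had been determined.

The following colouring, adapted from \cite{EG}, gives a lower bound for two colours. Write $d=k-1$, let $t\geq1$, and suppose that $n\geq(dt+1)(dt-d+2)$. Fix a set $B$ of $b=d(t-1)+1$ vertices, and colour an edge red if it meets $B$ and blue otherwise. A blue tight path that meets $B$ has at most $d$ vertices. At least $t$ such paths are needed to cover $B$, and $t$ of them cannot cover all $n$ vertices. A red tight path never has $k$ consecutive vertices outside $B$, so it has at most $d(b+1)$ vertices outside $B$ altogether. Since $n-b\geq(dt+1)(b+1)-b>td(b+1)$, a red cover also needs more than $t$ paths.

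Our main result is that no colouring on fewer vertices has this property.

\begin{theorem}\label{thm:main}
Let $k\geq2$ and $d=k-1$, and let $t$ be sufficiently large. Every $2$-edge-coloured $K_n^{(k)}$ has a vertex cover by at most $t$ monochromatic tight paths of the same colour if and only if
\[
n<(dt+1)(dt-d+2).
\]
\end{theorem}

For $k=2$ the condition reads $n<(t+1)^2$, in agreement with Theorem~\ref{thm:graphs}. With more colours, the uniformity affects the exponent as well as the constant.

\begin{theorem}\label{thm:order}
For all fixed $k\geq2$ and $r>s\geq1$, we have $f_{k,r,s}(n)=\Theta(n^{1/\chi})$, where
\[
\chi=\max\left\{1,\left\lceil\frac{k(s+1)-r}{k-1}\right\rceil\right\}.
\]
\end{theorem}

For example, $O(\sqrt n)$ tight paths of a single colour suffice as long as $r\leq k$, while linearly many may be needed once $r>k$. Our proof also gives the order of magnitude for $k$-graphs of bounded independence number, in terms of the chromatic number of a generalised Kneser hypergraph (see Lemmas~\ref{lem:upper} and~\ref{lem:lower}). When only one colour has to be avoided, we obtain an asymptotic formula.

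\begin{theorem}\label{thm:sharp}
For all fixed $k,r\geq2$, we have $f_{k,r,r-1}(n)=(1+o(1))\,n^{1/r}/(k-1)$.
\end{theorem}

Much more is known about hypergraphs when all colours may be used. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan \cite{BCFPS} confirmed a conjecture of Gy\'arf\'as by partitioning every $r$-edge-coloured $K_n^{(k)}$ into a bounded number of monochromatic tight cycles, and Bandyopadhyay and Lo \cite{BL} made the bound polynomial in $r$. Stein \cite{Stein} proved that every $2$-edge-coloured $K_n^{(3)}$ can be partitioned into a red and a blue tight path. For graphs, a sharp analogue of Theorem~\ref{thm:graphs} for cycles was recently obtained by Liu, Teodomiro and Yang \cite{LTY}.

Finally, we record which parts of our method come from earlier work. The proof of Theorem~\ref{thm:order} builds on that of Eugster and Mousset \cite{EM}, from which we take the layered construction and the idea of tracking one uncovered set for each choice of colours. In the proof of Theorem~\ref{thm:main} we use two ideas from \cite{PVW}: deleting a set that is cheap to cover in both colours, and passing from a bound with an additive error to the exact one.

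\section{Preliminaries}\label{sec:prelim}

Throughout, $k\geq2$ is fixed and $d=k-1$. All paths and cycles are tight. A \emph{window} of a sequence is a block of $k$ consecutive entries.

Let $V_1,\dots,V_k$ be non-empty vertex sets, not necessarily disjoint, in an edge-coloured $k$-graph. For a colour $c$, we write $\rho_c(V_1,\dots,V_k)$ for the proportion of tuples in $V_1\times\dots\times V_k$ whose entries are distinct and form an edge of colour $c$, and we put $\bar\rho_c=\sum_{c'\neq c}\rho_{c'}$. A vertex $v$ used as an argument stands for $\{v\}$. A final argument $X^*$ means that all remaining arguments, if there are any, equal $X$.

We often use two simple facts. If each $V_i$ is replaced by a subset of size at least $\lambda|V_i|$, then these densities increase by a factor of at most $\lambda^{-k}$. If the $k$-graph is complete and each $V_i$ has size at least $m$, then $\sum_c\rho_c(V_1,\dots,V_k)\geq1-k^2/m$.

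We start with a version of the standard fact that dense hypergraphs contain long paths.

\begin{lemma}\label{lem:dense}
Let $j\geq1$ and $\delta>0$, and let $V_1,\dots,V_j$ be sets of size at least $m\geq1$. Let $T\subseteq V_1\times\dots\times V_j$ be a set of at least $\delta\prod_i|V_i|$ tuples, each with distinct entries. Then the $j$-graph formed by the underlying sets of these tuples contains a path with at least $\delta m/(2j^2)$ vertices in each $V_i$.
\end{lemma}

\begin{proof}
A \emph{line in direction $i$} is a maximal subset of the product whose members agree outside coordinate $i$. As long as some line, in direction $i$ say, contains at least one but fewer than $\delta|V_i|/j$ members of $T$, delete these members. Each line is treated at most once, so fewer than $\delta\prod_i|V_i|$ tuples are deleted and some tuple survives.

Start with a surviving tuple and replace its coordinates in the order $1,2,\dots,j,1,2,\dots$, each time using a new vertex for which the resulting tuple also survives. This is possible while fewer than $\delta m/j$ vertices have been used. We obtain a path on $\ell\geq\max\{j,\delta m/j\}$ vertices, of which at least $\lfloor\ell/j\rfloor\geq\ell/(2j)$ lie in each $V_i$.
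\end{proof}

Applied to the edges at one vertex, this gives a short path through that vertex.

\begin{lemma}\label{lem:through}
Let $v$ be a vertex and $U$ a non-empty vertex set in an edge-coloured $k$-graph. Let $T\subseteq U^d$ be a set of at least $4d^3|U|^{d-1}$ tuples, each of which forms an edge of colour $c$ with $v$. Then there is a path $u_1\dots u_d\,v\,u_{d+1}\dots u_{2d}$ of colour $c$ such that $\{u_1,\dots,u_d\}$ and $\{u_{d+1},\dots,u_{2d}\}$ are underlying sets of members of $T$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:dense} with $j=d$ and $\delta=4d^3/|U|$ gives a path $u_1\dots u_{2d}$ in the $d$-graph defined by $T$. After $v$ is inserted in the middle, every window consists of $v$ and an edge of this path.
\end{proof}

For an exact result we must cover prescribed sets without wasting any vertices. We do so by fixing the shape of the paths first and placing most vertices at random. We need the following form of the lopsided local lemma \cite{ES} for random bijections, which follows from the work of Lu and Sz\'ekely \cite{LS}.

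\begin{lemma}\label{lem:LLL}
Consider a uniformly random bijection between two finite sets, and a family of events each of which prescribes the values of the bijection at some points. Suppose that for each event, the probabilities of all events that share a prescribed point or a prescribed value with it, itself included, sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{lemma}

A \emph{template} for a vertex set $X$ is a collection of sequences, possibly cyclic, whose entries are empty \emph{slots} or vertices outside $X$. We require that there are $|X|$ slots in total and that no sequence repeats a vertex. A \emph{filling} is a bijection from the slots to $X$. A window $w$ is \emph{open} if it contains a slot, and $F(w)$ then denotes the list of vertices in $w$. For the rest of the paper, set
\[
\eps=\frac1{16k^2}\qquad\text{and}\qquad\eps_0=\frac{\eps}{4k}.
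\]

\begin{lemma}\label{lem:fill}
Let $X$ be a set of $N\geq k^2$ vertices in an edge-coloured complete $k$-graph, and let $c$ be a colour. Suppose that a template for $X$ satisfies
\begin{enumerate}[label=\upshape(\roman*)]
\item $\bar\rho_c(F(w),X^*)\leq\eps$ for every open window $w$, and
\item $\sum_w\bar\rho_c(F(w),x,X^*)\leq\eps N$ for every $x\in X$, where the sum is over all open windows.
\end{enumerate}
Then some filling turns every open window into an edge of colour $c$.
\end{lemma}

\begin{proof}
Take a uniformly random filling. For each open window, and each assignment of distinct vertices of $X$ to its slots that gives an edge of a colour other than $c$, consider the event that the filling extends this assignment. If the window has $j$ slots, this event has probability $1/(N(N-1)\cdots(N-j+1))\leq2N^{-j}$.

A slot lies in at most $k$ windows, so by (i) the events involving it have total probability at most $2k\eps$. The events that belong to a window $w$ and involve a vertex $x\in X$ have total probability at most $2k\bar\rho_c(F(w),x,X^*)/N$. By (ii), the events involving $x$ therefore also have total probability at most $2k\eps$. Each event involves at most $k$ slots and $k$ vertices of $X$, and $4k^2\eps=1/4$, so Lemma~\ref{lem:LLL} applies.
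\end{proof}

The red paths in the construction from the introduction are most efficient when exactly $d$ vertices lie between any two successive vertices of $B$. The next lemma finds paths of this shape. It also allows one of them to begin with a prescribed path $R$, which will be used to pick up a few exceptional vertices.

\begin{lemma}\label{lem:connect}
Let $X$ and $Y$ be disjoint vertex sets in an edge-coloured complete $k$-graph, with $1\leq|Y|\leq|X|$ and $|X|\geq k/\eps_0$. Let $R$ be a possibly empty path of colour $c$ that is disjoint from $X$ and has $\ell\leq|Y|$ vertices. Suppose that
\begin{enumerate}[label=\upshape(\roman*)]
\item $\bar\rho_c(y,X^*)\leq\eps_0$ for all $y\in Y$, and $\bar\rho_c(x,Y,X^*)\leq\eps_0$ for all $x\in X$, and
\item $\bar\rho_c(F,X^*)\leq\eps_0$ for every non-empty final segment $F$ of $R$ with at most $d$ vertices.
\end{enumerate}
Then $X\cup V(R)$ can be covered by at most
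\[
q=\left\lceil\frac{|X|+d\ell}{d(|Y|+1)}\right\rceil
\]
paths of colour $c$. If $|X|\geq d(|Y|+1)$, these paths can be chosen to cover $Y$ as well.
\end{lemma}

\begin{proof}
Write $N=|X|$ and $b=|Y|$. List the vertices of $Y$, with $d$ slots before the first, between any two consecutive ones, and after the last. Take $q$ copies of this sequence. In the first copy use $Y\setminus V(R)$ in place of $Y$, and put $R$ at the front. There are now at least $qd(b+1)-d\ell\geq N$ slots, and we obtain a template for $X$ by discarding everything after the $N$th slot. If $N\geq d(b+1)$, then the first sequence is kept whole, and it contains $Y$.

Every window that is not open is an edge of $R$. For at most $d$ open windows $w$, the list $F(w)$ is a final segment of $R$ as in (ii), and for all the others it is a single vertex of $Y$. This verifies the first condition of Lemma~\ref{lem:fill}. Each vertex of $Y$ lies in at most $k$ windows of each sequence, and $qb\leq N+2b\leq3N$. Hence, for every $x\in X$,
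\[
\sum_w\bar\rho_c(F(w),x,X^*)\leq kqb\,\bar\rho_c(x,Y,X^*)+d\leq3k\eps_0N+d\leq\eps N,
\]
and Lemma~\ref{lem:fill} gives the required paths.
\end{proof}

\section{Proof of Theorem~\ref{thm:order}}

We begin with the order of magnitude, since both sharp results rely on it to deal with leftover vertices. In this section we work with $k$-graphs of independence number at most $\alpha$, where $\alpha\geq k-1$ is fixed. Thus any $\alpha+1$ vertices contain an edge, and $\alpha=k-1$ is the case of complete $k$-graphs.

Call a tuple $(S_1,\dots,S_{\alpha+1})$ of subsets of $[r]$ \emph{full} if $\bigcup_{i\in I}S_i=[r]$ for every set $I$ of $k$ indices. The entries of the tuple need not be distinct. For a non-empty family $\cS$ of non-empty proper subsets of $[r]$, let $\chi_\alpha(\cS)$ be the least number of classes in a partition of $\cS$ such that no class contains all entries of a full tuple.

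We prove the upper bound in a form that allows each set of colours its own target.

\begin{lemma}\label{lem:upper}
There is $C=C(k,r,\alpha)$ such that the following holds for every such family $\cS$, with $\chi=\chi_\alpha(\cS)$. Let $H$ be an $r$-edge-coloured $k$-graph of independence number at most $\alpha$, let $m\geq1$, and for each $S\in\cS$ let $U_S$ be a set of at most $m$ vertices. Then for some $S\in\cS$, the set $U_S$ can be covered by at most $Cm^{1/\chi}$ monochromatic paths with colours in $S$.
\end{lemma}

\begin{proof}
Let $\tau=\max\{m^{1/\chi},(\alpha+1)^2\}$. We repeatedly choose some $S\in\cS$ and a path with colour in $S$, assign the path to $S$, and delete its vertices from $U_S$. We stop once some $U_S$ has at most $\tau$ vertices.

Until then, each $S$ has a \emph{level} $j\in[\chi-1]$, defined by $\tau^j<|U_S|\leq\tau^{j+1}$. By the definition of $\chi$, there is a full tuple $(S_1,\dots,S_{\alpha+1})$ whose entries all have the same level $j$. Choose $v_i\in U_{S_i}$ independently and uniformly at random. With probability at least $1/2$ these vertices are distinct, in which case they contain an edge. So there are indices $i_1<\dots<i_k$ and a colour $c$ with
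\[
\rho_c(U_{S_{i_1}},\dots,U_{S_{i_k}})\geq\frac1{2r\binom{\alpha+1}{k}}.
\]
By Lemma~\ref{lem:dense}, some path of colour $c$ has at least $a\tau^j$ vertices in each of these $k$ sets, where $a=a(k,r,\alpha)>0$. As the tuple is full, one of $S_{i_1},\dots,S_{i_k}$ contains $c$, and we assign the path to it.

Each $S$ is assigned at most $\tau/a$ paths while it has any given level. When we stop, we take $S$ with $|U_S|\leq\tau$ and cover the remaining vertices of $U_S$ one at a time. This covers the original set $U_S$ by at most $(\chi/a+1)\tau$ paths, which suffices since $\chi\leq2^r$.
\end{proof}

For the lower bound, we turn an optimal partition of $\cS$ into a sequence of layers of increasing size.

\begin{lemma}\label{lem:lower}
Let $\chi=\chi_\alpha(\cS)$. There is an $r$-edge-coloured $k$-graph on $n$ vertices with independence number at most $\alpha$ such that, for each $S\in\cS$, every vertex cover by monochromatic paths with colours in $S$ has $\Omega(n^{1/\chi})$ members.
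\end{lemma}

\begin{proof}
Let $\cS_1,\dots,\cS_\chi$ be a partition as in the definition of $\chi$. For each $j$ and each $S\in\cS_j$, take a set $V_S$ of $\lfloor n^{j/\chi}/|\cS|\rfloor$ new vertices, and say that they have \emph{type} $S$ and \emph{level} $j$. Enlarge one set of level $\chi$ so that there are $n$ vertices in total. The \emph{lowest} vertices of a set are those of minimum level in it. Make a $k$-set an edge if some colour lies in none of the types of its lowest vertices, and give it such a colour.

To bound the independence number, consider distinct vertices $v_1,\dots,v_{\alpha+1}$, of which $v_1,\dots,v_p$ are the lowest. Let $S_i$ be the type of $v_i$ for $i\leq p$, and let $S_i=S_1$ for $i>p$. The tuple $(S_1,\dots,S_{\alpha+1})$ is not full, so $\bigcup_{i\in I}S_i\neq[r]$ for some set $I$ of $k$ indices. If $I$ is disjoint from $[p]$, we may replace one of its elements by $1$ without changing the union. Now $\{v_i:i\in I\}$ is an edge.

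Let $S\in\cS_j$. A vertex of $V_S$ is never a lowest vertex of an edge with colour in $S$. So if a path with colour in $S$ has an edge, then each of its vertices in $V_S$ is within $d$ steps of a vertex of level less than $j$. There are at most $n^{(j-1)/\chi}$ such vertices. Hence every path with colour in $S$, with or without edges, has at most $2dn^{(j-1)/\chi}$ vertices in $V_S$, and the claim follows.
\end{proof}

It remains to evaluate $\chi_{k-1}(\cS)$ when $\cS$ consists of all $s$-subsets of $[r]$. We use the following theorem of Sarkaria \cite{Sarkaria} (see also \cite[Theorem~5.1]{Ziegler} and \cite{LZ}).

\begin{lemma}\label{lem:sarkaria}
Let $p$ be a prime and $1\leq u\leq r$. If the $u$-subsets of $[r]$ are partitioned into $m$ classes and $(p-1)m<(p-1)r-p(u-1)$, then some class contains $p$ sets, not necessarily distinct, with empty intersection.
\end{lemma}

Lange and Ziegler \cite{LZ} found a gap in the original passage from primes to composite numbers. The general statement is treated by Azarpendar and Jafari \cite{AJ}, and the next lemma is a special case of it. We include a direct deduction from Lemma~\ref{lem:sarkaria}, modelled on the product argument in \cite{AFL}.

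\begin{lemma}\label{lem:chi}
For $r>s\geq1$, we have $\chi_{k-1}\bigl(\binom{[r]}s\bigr)=\max\{1,\lceil(k(s+1)-r)/(k-1)\rceil\}$.
\end{lemma}

\begin{proof}
The right-hand side is the least $m\geq1$ for which the inequality
\begin{equation}\label{eq:kneser}
r-m+1\leq k(s-m+1)
\end{equation}
fails. For this $m$, which is at most $s+1$, put an $s$-set in class $i<m$ if $i$ is the least element that it misses, and in class $m$ if it contains $[m-1]$. All sets in class $i<m$ miss $i$, and any $k$ sets in class $m$ cover at most $m-1+k(s-m+1)<r$ elements. This proves the upper bound.

For the lower bound we show, by induction on $k$, that if $1\leq s\leq r$ and \eqref{eq:kneser} holds, then in every partition of the $s$-subsets of $[r]$ into $m$ classes, some $k$ sets from one class cover $[r]$. This is trivial if $s=r$, so let $s<r$. Then \eqref{eq:kneser} implies that $s-m+1>0$. If $k$ is prime, apply Lemma~\ref{lem:sarkaria} to the complements.

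Otherwise write $k=k_1k_2$ with $k_1,k_2\geq2$, and let $s'=\min\{r,\,m-1+k_2(s-m+1)\}$. Then $s\leq s'\leq r$, and \eqref{eq:kneser} holds with $(k,r,s)$ replaced by $(k_2,s',s)$ or by $(k_1,r,s')$. By induction, each $s'$-subset of $[r]$ is covered by $k_2$ sets from a single class, and we label it with that class. By induction again, $[r]$ is covered by $k_1$ sets of size $s'$ with the same label.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Apply Lemmas~\ref{lem:upper} and~\ref{lem:lower} with $\alpha=k-1$ and $\cS=\binom{[r]}s$, taking every $U_S$ to be the whole vertex set. Lemma~\ref{lem:chi} gives the exponent.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section, $V$ is the vertex set of a red-blue edge-coloured $K_n^{(k)}$. We write $f(n)=f_{k,2,1}(n)$, and let $t(n)$ be the least positive integer $t$ with $n<(dt+1)(dt-d+2)$. Thus $t(n)=\sqrt n/d+O(1)$. Our aim is to show that $f(n)\leq t(n)$ for large $n$. From Theorem~\ref{thm:order} we already have a constant $C=C(k)$ such that
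\begin{equation}\label{eq:weak}
f(m)\leq C\sqrt m\qquad\text{for all }m\geq1.
\end{equation}

We first show that if both colours are dense, then one additional path allows us to discard a constant proportion of the vertices. The last step of the proof is the argument of \cite[Lemma~3.1]{PVW}.

\begin{lemma}\label{lem:reduce}
Let $0<\gamma<1$ and $\beta=\gamma/(12k^4)$, and let $n$ be sufficiently large. If $\red(V^*)\geq\gamma$ and $\blue(V^*)\geq\gamma$, then $V$ can be covered by at most $f(n-\lceil\beta n\rceil)+1$ paths of the same colour.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dense}, there are a red path $P$ and a blue path $Q$, each with at least $\gamma n/(2k^2)$ vertices. For one of the two colours $c$ we have $\rho_c(V(P),V(Q)^*)\geq1/3$. Applying Lemma~\ref{lem:dense} again, we find a monochromatic path that shares at least $\beta n$ vertices with each of $P$ and $Q$. Whatever its colour, we obtain a set $W$ of $\lceil\beta n\rceil$ vertices that lies both on a red path and on a blue path. Cover $V\setminus W$ by at most $f(n-|W|)$ paths of one colour, and add the path of that colour which contains $W$.
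\end{proof}

We may therefore concentrate on colourings in which one colour, say red, is rare. In such a colouring, all vertices whose blue degree is not very small lie on a single blue cycle.

\begin{lemma}\label{lem:cycle}
Let $0<\eta<1/2$, let $\gamma>0$ be sufficiently small in terms of $\eta$ and $k$, and let $n$ be sufficiently large. Suppose that $\red(V^*)\leq\gamma$, and let $B=\{v\in V:\blue(v,V^*)<\eta\}$. Then $|B|\leq3\gamma n$, and there is a blue cycle with vertex set $V\setminus B$.
\end{lemma}

\begin{proof}
Every $v\in B$ has $\red(v,V^*)\geq1/3$, which gives the bound on $|B|$. Let $\theta=2^{-k-1}\eps$. For $1\leq j\leq d$, call a set of distinct vertices $v_1,\dots,v_j$ \emph{heavy} if $\red(v_1,\dots,v_j,V^*)>\theta$. By Markov's inequality, at most $\gamma n^j/\theta$ tuples in $V^j$ form a heavy $j$-set. In particular, the set $Z$ of heavy vertices has size at most $\gamma n/\theta$. Note that $B\subseteq Z$.

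We choose disjoint blue paths $P_z$ for $z\in Z\setminus B$, one after another. At least $\eta n^d$ tuples in $V^d$ form a blue edge with $z$. At most $2^d\gamma n^d/\theta$ of them contain a heavy set, and at most $d(2d+1)|Z|n^{d-1}$ of them meet an earlier path. As $\gamma$ is small, at least $\eta n^d/2$ tuples remain. Lemma~\ref{lem:through} now gives a blue path $P_z$ on $2d+1$ vertices, with $z$ in the middle, such that neither its first $d$ nor its last $d$ vertices contain a heavy set. It meets $Z$ only in $z$, and it is disjoint from the earlier paths.

Let $X$ be the set of vertices that lie neither in $Z$ nor on any $P_z$, so that $N=|X|\geq n/2$. Form a cyclic template for $X$ that contains all the paths $P_z$, with at least $k$ slots between successive paths. Every window that is not open is an edge of some $P_z$. If $w$ is open, then $F(w)$ is empty or is not heavy, so $\red(F(w),X^*)\leq2^k\max\{\gamma,\theta\}\leq\eps$. At most $N$ open windows have $F(w)$ empty, and there are at most $2d|Z|$ others. Since no $x\in X$ is heavy, it follows that
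\[
\sum_w\red(F(w),x,X^*)\leq2^k\theta N+2d|Z|\leq\eps N.
\]
By Lemma~\ref{lem:fill}, some filling of the template is a blue cycle. Its vertex set is $V\setminus B$.
\end{proof}

We can now prove the exact bound when red is rare.

\begin{proposition}\label{prop:sparse}
There is $\gamma=\gamma(k)>0$ such that, if $n$ is sufficiently large and $\red(V^*)\leq\gamma$, then $V$ can be covered by at most $t(n)$ paths of the same colour.
\end{proposition}

\begin{proof}
Let $\eps_1=2^{-k}\eps_0$ and $\delta=\eps_1/(2k)$. Choose $\eta$ sufficiently small in terms of $k$, and then $\gamma$ sufficiently small in terms of $\eta$ and $k$. Write $t=t(n)$, let $B$ be as in Lemma~\ref{lem:cycle}, and put $A=V\setminus B$ and $b=|B|$. Let $Q$ be a blue cycle with vertex set $A$.

We can cover $A$ by one blue path and $B$ by $\lceil b/d\rceil$ paths without edges. So we may assume that
\[
b=d(t-1)+1+e\qquad\text{for some }e\geq0.
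\]
Since $n+1\leq(dt+1)(dt-d+2)=(dt+1)(b+1-e)$, we have
\begin{equation}\label{eq:slack}
|A|=n-b\leq td(b+1)-e(dt+1).
\end{equation}

Let $E=\{x\in A:\blue(x,B,A^*)>\eps_1\}$ and $X=A\setminus E$. The average of $\blue(x,B,A^*)$ over $x\in A$ is $\blue(B,A^*)\leq2^k\eta$, so
\begin{equation}\label{eq:small}
|E\cup B|\leq(2^k\eta/\eps_1+3\gamma)n.
\end{equation}
In particular, $|X|\geq n/2\geq d(b+1)$. For $y\in B$ and $x\in X$, we have $\blue(y,X^*)\leq2^k\eta\leq\eps_0$ and $\blue(x,B,X^*)\leq2^k\eps_1=\eps_0$. Thus $X$ and $Y=B$ satisfy condition (i) of Lemma~\ref{lem:connect} for the colour red. We distinguish three cases according to the size of $e$.

\medskip\noindent\emph{Case 1: $e=0$.}
Suppose that some $y\in B$ forms a blue edge with $d$ consecutive vertices of $Q$. Starting at $y$, passing through these $d$ vertices and continuing around $Q$, we obtain a blue path covering $A\cup\{y\}$. The other $d(t-1)$ vertices can be covered by $t-1$ paths without edges, and we are done.

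We may thus assume that all such edges are red. By \eqref{eq:slack}, we can cut $Q$ into at most $t$ segments with at most $d(b+1)$ vertices each, the first of which has exactly $d(b+1)$ vertices. Divide each segment into blocks of $d$ vertices, where the last block may be shorter, and insert a vertex of $B$ between any two successive blocks, using distinct vertices within each segment. Every window then consists of one vertex of $B$ and $d$ consecutive vertices of $Q$. So we have at most $t$ red paths covering $A$, and the first of them also covers $B$.

\medskip\noindent\emph{Case 2: $e\geq\delta b$.}
Here $d(t-1)\leq(1-\delta)b$. By Lemma~\ref{lem:connect} with $R$ empty, we can cover $X$ by at most
\[
\left\lceil\frac n{db}\right\rceil\leq\frac{(1-\delta)n}{d^2(t-1)}+1=(1-\delta)t+O(1)\leq(1-\delta/2)t
\]
red paths. By \eqref{eq:weak}, \eqref{eq:small} and the choice of $\eta$ and $\gamma$, we can cover $E\cup B$ by at most $\delta t/2$ paths of one colour. If that colour is red, we add the red cover of $X$, and if it is blue, we add a blue path covering $A$. Either way we use at most $t$ paths.

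\medskip\noindent\emph{Case 3: $1\leq e<\delta b$.}
Take a maximal collection of disjoint $k$-subsets of $B$, each of which is contained in the vertex set of a blue path. Suppose that it has at least $e+1$ members. After covering $A$ and $e+1$ of these sets by blue paths, we are left with $b-k(e+1)=d(t-e-2)$ vertices. This gives a blue cover with $1+(e+1)+(t-e-2)=t$ paths.

So we may assume that the collection has at most $e$ members. Let $B'$ consist of the vertices of $B$ that lie in none of them. Then $|B'|\geq(1-k\delta)b$, which tends to infinity with $n$, and no blue path has more than $d$ vertices in $B'$. By Lemma~\ref{lem:dense}, it follows that
\begin{equation}\label{eq:Bprime}
\blue(B',V_2,\dots,V_k)\leq\frac{2k^3}{\min\{|B'|,|V_2|,\dots,|V_k|\}}
\end{equation}
for all non-empty sets $V_2,\dots,V_k$. Similarly, Lemma~\ref{lem:through} shows that
\begin{equation}\label{eq:link}
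\blue(x,(B')^*)<4d^3/|B'|\qquad\text{for every }x\in E.
\end{equation}
If $E$ is non-empty, then its definition gives $\blue(B',E,A^*)\geq\eps_1-k\delta=\eps_1/2$. By \eqref{eq:Bprime}, we conclude that $|E|\leq4k^3/\eps_1$.

We now place all of $E$ on a red path of bounded length. Let $R$ be the random sequence obtained by listing the vertices of $E$ with $d$ further entries before the first, between any two consecutive ones, and after the last, where these $d(|E|+1)$ entries are chosen independently and uniformly from $B'$. With probability $1-o(1)$ the entries of $R$ are distinct. Each window of $R$ consists of one vertex of $E$ and $d$ random entries, so by \eqref{eq:link} it is blue with probability $o(1)$. If $F$ is a final segment of $R$ with $1\leq j\leq d$ entries, then the expectation of $\blue(F,X^*)$ is $\blue(B',\dots,B',X^*)$ with $j$ copies of $B'$, which is $o(1)$ by \eqref{eq:Bprime}. By Markov's inequality and a union bound, some outcome $R$ is a red path satisfying condition (ii) of Lemma~\ref{lem:connect}.

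The path $R$ has $\ell=O(1)$ vertices. Since $e\geq1$, inequality \eqref{eq:slack} gives $|X|+d\ell\leq td(b+1)$. Lemma~\ref{lem:connect} therefore covers $X\cup V(R)\cup B=V$ by at most $t$ red paths.
\end{proof}

The theorem follows by combining the two kinds of colouring. As in \cite{PVW}, we first obtain the bound up to an additive constant, and then use this weaker bound to remove the constant.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ from Proposition~\ref{prop:sparse} and the corresponding $\beta$ from Lemma~\ref{lem:reduce}, and write $n'=n-\lceil\beta n\rceil$. The proposition also holds with the colours exchanged, so there is $n_0$ such that
\begin{equation}\label{eq:recursion}
f(n)\leq\max\{t(n),\,f(n')+1\}\qquad\text{for all }n\geq n_0.
\end{equation}
Since $t(n)-t(n')$ tends to infinity, we may assume that $t(n')+1\leq t(n)$ for all $n\geq n_0$. Trivially $f(n)\leq n_0$ for $n<n_0$, so \eqref{eq:recursion} and induction give $f(n)\leq t(n)+n_0$ for every $n$. For sufficiently large $n$ we then have
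\[
f(n')+1\leq t(n')+n_0+1\leq t(n),
\]
and a second use of \eqref{eq:recursion} yields $f(n)\leq t(n)$. Say that this holds for all $n\geq n_1$.

Now let $t\geq n_1$. If $n<(dt+1)(dt-d+2)$, then $f(n)\leq\max\{n_1,t(n)\}\leq t$. Otherwise, the colouring described in the introduction shows that $f(n)>t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

For the upper bound, we again keep one uncovered set for each colour that might be avoided. We first remove all paths that make quick progress on one of these sets. The colouring between the remaining sets is then nearly determined, which lets us apply Lemma~\ref{lem:connect}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\tau=n^{1/r}$. For the lower bound, partition the vertex set into $V_1,\dots,V_r$ with $|V_i|=\lfloor\tau^i\rfloor$ for $i<r$, and colour each edge with the least $i$ such that it meets $V_i$. Consider a cover that avoids colour $i$. If one of its paths has an edge and meets $V_i$, then its colour is some $j<i$. Every window of this path meets $V_j$, so the path has at most $d(|V_j|+1)$ vertices outside $V_j$. Thus each path in the cover has at most $d$ vertices in $V_i$ if $i=1$, and at most $d(\tau^{i-1}+1)$ if $i\geq2$. As $|V_i|=(1-o(1))\tau^i$, the cover has at least $(1-o(1))\tau/d$ paths.

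For the upper bound, fix an $r$-edge-colouring of $K_n^{(k)}$ and let $\omega=\log n$. For each $i\in[r]$ we build a collection $\cP_i$ of monochromatic paths with colours other than $i$, initially empty, and we let $U_i$ be the set of vertices that $\cP_i$ does not cover. While all these sets have more than $\tau$ vertices and, for some $i$, there is a path of a colour other than $i$ with at least $|U_i|/\omega^2$ vertices in $U_i$, we add such a path to $\cP_i$. Each $\cP_i$ receives $O(\omega^3)=o(\tau)$ paths in this way. If we stop with $|U_i|\leq\tau$ for some $i$, then we complete $\cP_i$ to a cover using at most $\lceil\tau/d\rceil$ paths without edges.

Otherwise, relabel the colours so that $\tau<|U_1|\leq\dots\leq|U_r|$. Since no further path can be added, Lemma~\ref{lem:dense} shows that for every $i$,
\begin{equation}\label{eq:stuck}
\bar\rho_i(U_i,W_2,\dots,W_k)\leq2rk^2/\omega\qquad\text{whenever }|W_2|,\dots,|W_k|\geq|U_i|/\omega.
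\end{equation}
Let $j$ be the least index with $|U_j|\leq\tau^j$. It exists because $|U_r|\leq n$, and it is at least $2$. Put $i=j-1$ and $m=|U_i|$, so that $m>\tau^{j-1}$. If $m\geq|U_j|/\omega$, then \eqref{eq:stuck} shows that both $\bar\rho_i(U_i,U_j^*)$ and $\bar\rho_j(U_i,U_j^*)$ are $o(1)$, which is impossible since their sum is at least $1-o(1)$. Hence $m<\tau^j/\omega$.

We claim that every set $W\subseteq U_j\setminus U_i$ of size $2dm$ contains $(1-o(1))dm$ vertices of some path of colour $i$. By \eqref{eq:stuck} and Markov's inequality, the set $Y$ of vertices $y\in U_i$ with $\bar\rho_i(y,W^*)\leq4^{-k}\eps_0$ has size $(1-o(1))m$. Likewise, all but $o(m)$ vertices $x\in W$ satisfy $\bar\rho_i(x,U_i,W^*)\leq4^{-k}\eps_0$, and we let $X$ consist of $d|Y|$ of them. As $|X|\geq|W|/4$ and $|Y|\geq m/4$, condition (i) of Lemma~\ref{lem:connect} holds. That lemma, with $R$ empty, covers $X$ by a single path of colour $i$, which proves the claim.

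Using the claim, we add paths to $\cP_j$ until fewer than $2dm$ vertices of $U_j\setminus U_i$ remain uncovered. The set $U_i$ does not change during this process, and the number of paths added is at most
\[
(1+o(1))\frac{\tau^j}{dm}\leq(1+o(1))\frac\tau d.
\]
Now each of $U_1,\dots,U_j$ has at most $(2d+1)m=o(\tau^j)$ vertices. The family $\cS=\{[r]\setminus\{h\}:h\in[j]\}$ has $\chi_{k-1}(\cS)=j$, since any two distinct members cover $[r]$. By Lemma~\ref{lem:upper}, for some $h\in[j]$ we can cover $U_h$ by $o(\tau)$ monochromatic paths with colours other than $h$. Together with $\cP_h$, they form a cover by at most $(1+o(1))\tau/d$ paths that avoids colour $h$.
\end{proof}

\end{document}
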